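\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\Hs}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wto}{\rightharpoonup^*}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\df}{def}

\title[Noncrossing Canham--Helfrich minimizers]{Existence of noncrossing minimizers for the multiphase Canham--Helfrich functional}
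\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimize the multiphase Canham--Helfrich functional among closed surfaces of arbitrary topology with prescribed phase areas and enclosed volume. If the rigidities of each phase satisfy $-2\beta<\gamma<0$, the infimum over smooth embedded membranes is attained by a $C^{1,\alpha}\cap W^{2,2}$ immersion, which may touch but not cross itself. No symmetry, confinement, smallness of the energy, or separation of the phases is assumed. Varifold minimizers exist in the same range. Examples show that self-contact can be unavoidable, that the energy is unbounded from below if $\gamma>0$ or $\gamma<-2\beta$, and that the varifold result fails at both endpoints.
\end{abstract}

\maketitle

\section{Introduction}

In the model of {\sc Canham} \cite{Can} and {\sc Helfrich} \cite{Hel}, a lipid vesicle at rest is a closed surface $\Sigma$ of least bending energy for given area and enclosed volume. When the lipids demix, $\Sigma$ splits into {\it phases} $\Sigma^1,\dots,\Sigma^N$ with different elastic properties, and the interfaces carry a line tension \cite{JL}. The energy is then
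\begin{equation}\label{eq:E}
\E=\sum_{i=1}^N\left(\int_{\Sigma^i}\Big(\frac{\beta^i}{2}(H-H_0^i)^2+\gamma^iK\Big)\dd\Hs^2+\sigma^i\Per(\Sigma^i)\right).
\end{equation}
Here $H$ and $K$ are the mean and the Gauss curvature, $\beta^i$ and $\gamma^i$ are the rigidities, $H_0^i$ is the spontaneous curvature, and $\Per(\Sigma^i)$ is the length of the boundary of the phase. One prescribes the area of each phase and the volume.

Axisymmetric minimizers were found by {\sc Choksi, Morandotti, \& Veneroni} \cite{CMV}. {\sc Brazda, Lussardi, \& Stefanelli} \cite{BLS} dropped the symmetry by passing to varifolds. Their existence theorem \cite[Theorem 4.9]{BLS} assumes $-6\beta^i<5\gamma^i<0$ and has three auxiliary constraints: a compact container, a bound on the mass of the boundary currents, and a quantitative no-overlap condition. The regularity they obtain is $C^2$-rectifiability.

We show that \eqref{eq:E} can be minimized among surfaces, without auxiliary constraints, whenever
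\begin{equation}\label{eq:range}
-2\beta^i<\gamma^i<0\qquad(i=1,\dots,N).
\end{equation}
Our main result is Theorem \ref{thm:main}. It states that {\it the infimum of \eqref{eq:E} over all smooth embedded closed surfaces, of any genus and with any number of components, is attained by a $C^{1,\alpha}\cap W^{2,2}$ immersion with phases of finite perimeter}. The minimizer is a $C^1$ limit of embeddings. It has no branch points, no crossings, and no kinks at the interfaces. It may touch itself, and for some data it must (Proposition \ref{prop:contact}).

We also prove existence of varifold minimizers under \eqref{eq:range}, with or without container and no-overlap condition, and with no bound on the boundary currents (Theorem \ref{thm:var}). For this we require the integration-by-parts formula on the oriented Grassmannian, which gives a smaller class than that of \cite{BLS}. There is a reason for the change: if $H_0^i\ne0$, the lower semicontinuity on which \cite{BLS} relies fails in their class (Remark \ref{rem:lsc}). The range \eqref{eq:range} is optimal for Theorem \ref{thm:var}. Indeed, the infimum is $-\infty$ if $\gamma^i>0$, or if $\gamma^i\le-2\beta^i$ and $H_0^i\neq0$, and it need not be attained in a container if $\gamma^i=0$ (Propositions \ref{prop:unb} and \ref{prop:zero}).

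Let us compare with the literature, most of which concerns one phase. The range \eqref{eq:range} appears in \cite{CMV} and in the work of {\sc Kubin, Lussardi, \& Morandotti} \cite{KLM}, who minimize the single-phase energy in certain classes of generalized Gauss graphs. For prescribed genus, {\sc Mondino \& Scharrer} \cite{MS} and {\sc Eichmann} \cite{Eic} obtain minimizers that may be branched and may self-intersect. Embedded minimizers were obtained below an energy threshold by {\sc Rupp \& Scharrer} \cite{RS} and {\sc Scharrer} \cite{Sch}. For confined Willmore spheres, {\sc M\"uller \& R\"oger} \cite{MR} ask in which class of generalized surfaces the infimum over embeddings is attained. For two phases, {\sc Olbermann \& R\"oger} \cite{OR} prove compactness and lower bounds for diffuse interfaces. Our main theorem appears to be new even for $N=1$.

The proof adapts the disc replacement of {\sc Simon} \cite{Sim} so that it preserves the order of the sheets. We apply it to minimizers of a regularized energy, in the spirit of \cite{SU}, and combine it with hole filling \cite{Wid} and a point selection as in \cite{CS}. The constraints are usually restored by first-order variations \cite{Schy,Eic}, but these degenerate on limits of constant mean curvature. M\"obius transformations were used to vary the isoperimetric ratio in \cite{KMR}. We show that they increase it at second order on every degenerate limit except multiply covered spheres, which we treat separately.

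Some questions remain open. Without a container, we do not decide existence if $\gamma^i=0$, or if $\gamma^i=-2\beta^i$ and $H_0^i=0$. We also prove no regularity of the interfaces beyond finite length.

Section \ref{sec:pre} collects notation and known results. Section \ref{sec:var} treats the varifold problem. The main theorem is proved in Section \ref{sec:ex}, and Section \ref{sec:opt} contains the examples.

\section{Notation and preliminaries}\label{sec:pre}

\subsection{Notation}
We fix $N\ge1$, $\gamma^i,H_0^i\in\R$, and $\beta^i,\sigma^i,m^i,e>0$. The $m^i$ are the prescribed areas and $e$ is the prescribed volume. With $m=\sum_im^i$ we assume $36\pi e^2<m^3$, since in the case of equality the only embedded competitor is a round sphere. Ellipsoids cut by parallel planes realize all such data.

Balls in $\R^3$ are denoted by $B_r(x)$ and centered discs in $\R^2$ by $D_r$. For a unit normal $\nu$ we set $P=\mathrm{Id}-\nu\otimes\nu$. The shape operator $S$ is the tangential derivative of $\nu$, and $H=\tr S$. Thus $H=2$ on the unit sphere with its outer normal. Subsequences are not relabeled.

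\subsection{Oriented curvature varifolds}
An {\it oriented varifold} is a compactly supported Radon measure $V$ on $\R^3\times\Sph$. Its projection to $\R^3$ is denoted by $\mu_V$, and $\vol(V)=\frac13\int x\cdot\nu\dd V$. It is {\it integral} if
$$V(\varphi)=\int\big(\theta_+\varphi(x,\nu(x))+\theta_-\varphi(x,-\nu(x))\big)\dd\Hs^2(x),$$
where the integral is over a rectifiable set with normal $\nu(x)$ and the $\theta_\pm$ take values in the nonnegative integers.

\begin{theorem}[Hutchinson \cite{Hut}]\label{thm:hut}
Let $V_k$ be oriented varifolds in a fixed ball, with bounded masses.
\begin{itemize}
\item[(i)] If the $V_k$ are integral, and their first variations and the boundaries of the associated currents have bounded mass, then a subsequence converges to an integral oriented varifold.
\item[(ii)] If $V_k\wto V$ and $\int|S_k|^2\dd V_k\le C$, then $S_kV_k\wto SV$ along a subsequence, for some $S\in L^2_V$. Moreover, $\int W(\nu,S)\dd V\le\liminf\int W(\nu,S_k)\dd V_k$ for every continuous $W\ge c|S|^2-C$ that is convex in $S$.
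\end{itemize}
\end{theorem}

Let $\cV$ be the class of integral $V$ for which there are a field $S\in L^2_V$ of symmetric matrices with $S\nu=0$ and a finite $\R^3$-valued measure $\partial V$ on $\R^3\times\Sph$ such that, with $H=\tr S$,
\begin{equation}\label{eq:ibp}
\int\big(P\nabla_x\varphi+S\nabla_\nu\varphi-H\varphi\,\nu\big)\dd V=\int\varphi\dd\partial V\qquad\text{for all }\varphi\in C^1(\R^3\times\R^3).
\end{equation}
This is the oriented form of the definition of {\sc Mantegazza} \cite{Man}, which is recovered by taking $\varphi$ even in $\nu$. Such oriented identities were introduced in \cite{DS} without boundary and by {\sc Kuwert \& Zhang} \cite{KZ} with prescribed boundary. The class $\cV$ is closed under sums: the boundaries add and the fields $S$ are averaged.

The pair $(S,\partial V)$ is unique. To see this, let $T$ be the difference of two choices of $S$, test with $\varphi=\psi(x)\chi(\nu)$, and differentiate with respect to $\mu_V$. For a.e.\ $x$ and all $\chi$ we get $|\sum_\pm\theta_\pm T(x,\pm\nu)\nabla\chi(\pm\nu)|\le C(x)\|\chi\|_\infty$, which forces $T=0$.

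Let $X\in C^1(\R^3;\R^3)$. Testing the $j$-th component of \eqref{eq:ibp} with $X_j$, respectively $(X\times\nu)_j$, and summing over $j$ gives
\begin{equation}\label{eq:fv}
\int\dv^PX\dd V=\int HX\cdot\nu\dd V+\int X\cdot\mathrm d\partial V,\qquad
\int\nu\cdot\operatorname{curl}X\dd V=\int(X\times\nu)\cdot\mathrm d\partial V.
\end{equation}
In particular, $\|\partial V\|$ bounds the mass of the boundary current.

\begin{lemma}[Area and diameter bounds]\label{lem:mono}
Let $V\in\cV$ satisfy $\partial V=0$ and $\int(1+H^2)\dd V\le L$. Then, for $r\le1$ and with $C=C(L)$,
\begin{equation}\label{eq:mono}
\mu_V(B_r(x))\le Cr^2,\qquad \big|\{y\in\R^3:\dist(y,\supp\mu_V)<r\}\big|\le Cr.
\end{equation}
Given $\ell>0$, we can bring $V$ into a ball of radius $C(L,\ell)$ by translating portions that are, and remain, separated by empty slabs of width $\ell$. This does not change $\vol(V)$.
\end{lemma}

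\begin{proof}
The monotonicity formula (\cite{Sim}, \cite[Appendix A]{KS}) gives the first bound. It also gives $r^{-2}\mu_V(B_r(x))+\int_{B_r(x)\times\Sph}H^2\dd V\ge c$ for $x\in\supp\mu_V$. Hence at most $Cr^{-2}$ disjoint $r$-balls are centered on the support, and the second bound follows. For $r=1$ we see that the projection of the support on each axis is covered by $C$ intervals of length $4$. Reduce all gaps longer than $\ell$ to length $\ell$. Each translated portion has $\int\nu\dd V=0$ by \eqref{eq:fv}, so its volume is unchanged.
\end{proof}

\subsection{Membranes}
Let $\Sigma$ be a closed oriented surface, not necessarily connected. We call a $C^1$ immersion $f\colon\Sigma\to\R^3$ {\it noncrossing} if
\begin{itemize}
\item[(a)] it is locally the graph of a $W^{2,2}$ function, and
\item[(b)] it is a $C^1$ limit of embeddings of $\Sigma$, each of which parametrizes the boundary of a bounded open set, oriented by the outer normal.
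\end{itemize}
Transversal intersections are stable under $C^1$ perturbations. Therefore {\it points of $\Sigma$ with the same image have the same tangent plane}.

A {\it membrane} $M$ is a noncrossing immersion together with a partition of $\Sigma$ into sets $\Sigma^1,\dots,\Sigma^N$ of finite perimeter. Areas, perimeters, and distances on $\Sigma$ refer to the induced metric, and $\E(M)$ is given by \eqref{eq:E}. The membrane is {\it smooth} if $f$ is injective and $f(\Sigma)$ is smooth. Pushing forward the area of $\Sigma^i$ by $(f,\nu)$ gives $V_M^i\in\cV$ with $\|\partial V^i_M\|\le\Per(\Sigma^i)$. The sum $V_M=\sum_iV_M^i$ has no boundary, and we write $\mu$ for $\mu_{V_M}$.

\begin{theorem}[Langer \cite{Lan}]\label{thm:langer}
Let $f_k\colon\Sigma_k\to\R^3$ be $C^1$ immersions of closed surfaces into a fixed ball, with bounded areas. Suppose that, for fixed $r,\alpha,C>0$, every point of $\Sigma_k$ has a neighborhood that is a graph of $C^{1,\alpha}$ norm at most $C$ over the tangent disc of radius $r$. Then, along a subsequence, there are diffeomorphisms $\phi_k\colon\Sigma\to\Sigma_k$ such that $f_k\circ\phi_k$ converges in $C^1$ to an immersion. The hypothesis on graphs holds if $\int|S_k|^4\dd\Hs^2\le C$.
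\end{theorem}

In \cite{Lan} the result is stated under a bound on $\int|S_k|^p$ with $p>2$. For the $C^1$ convergence, that bound is used only to produce the graphs; see also \cite{Bre}.

\section{The multiphase functional on oriented curvature varifolds}\label{sec:var}

On a surface we have $K=\frac14H^2-\frac12|S-\frac12HP|^2$. Hence the $i$-th integrand in \eqref{eq:E} equals
\begin{equation}\label{eq:W}
W^i(\nu,S)=\frac{2\beta^i+\gamma^i}{4}H^2-\frac{\gamma^i}{2}\Big|S-\frac H2P\Big|^2-\beta^iH_0^iH+\frac{\beta^i}{2}(H_0^i)^2 .
\end{equation}
We use this formula for all matrices $S$. Under \eqref{eq:range} both quadratic terms have positive coefficients, so $W^i$ is convex in $S$ and
\begin{equation}\label{eq:coer}
c|S|^2-C\le W^i\le C(1+|S|^2).
\end{equation}
For $V^1,\dots,V^N\in\cV$ we define
$$\F(V^1,\dots,V^N)=\sum_{i=1}^N\Big(\int W^i(\nu,S^i)\dd V^i+\sigma^i\|\partial V^i\|\Big).$$

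\begin{prop}[Compactness and lower semicontinuity]\label{prop:lsc}
Assume \eqref{eq:range}. Let $V_k\in\cV$ lie in a fixed ball and have bounded mass, $\int|S_k|^2\dd V_k$, and $\|\partial V_k\|$. Then, along a subsequence, $V_k\wto V\in\cV$ and $\partial V_k\wto\partial V$. Both $\int W^i\dd V$ and $\|\partial V\|$ are lower semicontinuous along it.
\end{prop}

\begin{proof}
By \eqref{eq:fv}, Theorem \ref{thm:hut}(i) gives an integral limit $V$. By part (ii), $S_kV_k\wto SV$, and we may assume that $\partial V_k$ converges. The identity \eqref{eq:ibp} and the conditions $S=S^T$, $S\nu=0$ are linear in the measures $(V,SV,\partial V)$, so they pass to the limit. Lower semicontinuity follows from \eqref{eq:coer} and Theorem \ref{thm:hut}(ii).
\end{proof}

\begin{theorem}[Existence, varifolds]\label{thm:var}
Assume \eqref{eq:range}, and let $\Omega\subseteq\R^3$ be compact or equal to $\R^3$. Then $\F$ has a minimizer among the $V^i\in\cV$ with
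$$\supp\mu_{V^i}\subseteq\Omega,\qquad\mu_{V^i}(\R^3)=m^i,\qquad\textstyle\sum_i\partial V^i=0,\qquad\sum_i\vol(V^i)=e,$$
provided this class is nonempty, as it is for $\Omega=\R^3$. The same holds if one adds, for some $t_0>0$, the no-overlap condition of \cite{BLS}:
$$\textstyle\sum_{i\ne j}(\mu_{V^i}\otimes\mu_{V^j})(\{|x-y|<t\})\le t^3/t_0\qquad\text{for }0<t<t_0.$$
\end{theorem}

\begin{proof}
Along a minimizing sequence, \eqref{eq:coer} bounds $\int|S_k^i|^2\dd V_k^i$ and $\|\partial V_k^i\|$. If $\Omega=\R^3$, apply Lemma \ref{lem:mono} to $\sum_iV_k^i$, with $\ell=t_0$ if the no-overlap condition is imposed. This brings the sequence into a fixed ball and preserves the energy and the constraints. Now apply Proposition \ref{prop:lsc} to each phase. The constraints pass to the limit. For the no-overlap condition, use that the product measures converge and that $\{|x-y|<t\}$ is open, as in \cite{BLS}.
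\end{proof}

\begin{remark}\label{rem:lsc}
In \cite{BLS}, the identity \eqref{eq:ibp} is required only for $\varphi$ even in $\nu$. In that class the bending energy is not lower semicontinuous if $H_0\ne0$, contrary to \cite[Theorem 3.2]{BLS}. To see this, take two oppositely oriented copies of a closed surface that contains a flat disc $D$. Let $0\le\phi\in C_c^\infty(D)$, $\phi\not\equiv0$, and $w_k=\kappa k^{-2}\phi(y)\sin(ky_1)$. Replace the two copies of $D$ by the graph of $|w_k|$, oriented upwards, and that of $-|w_k|$, oriented downwards.

The associated current has no boundary. The unoriented varifold consists of two smooth closed surfaces, containing the graphs of $\pm w_k$, with uniformly bounded curvature. So the sequence converges to the doubled surface in the sense of \cite{BLS}. On both graphs, $H=\kappa\phi|\sin(ky_1)|+o(1)$ and $K=o(1)$. The energies therefore tend to the energy of the limit plus
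$$\beta\int_D\Big(\frac12\kappa^2\phi^2-\frac4\pi H_0\kappa\phi\Big)\dd y,$$
which is negative for $H_0>0$ and small $\kappa>0$. If $H_0<0$, reverse the orientations. In our class $\|\partial V_k\|\to\infty$, because the normal jumps where $w_k$ changes sign. We do not know whether minimizers exist in the class of \cite{BLS} when $H_0\ne0$.
\end{remark}

\section{Existence of noncrossing minimizers}\label{sec:ex}

Throughout this section we assume \eqref{eq:range}. The {\it defect} of a membrane is
$$\df(M)=|\vol(V_M)-e|+\textstyle\sum_i|\Hs^2(\Sigma^i)-m^i|.$$
Let $\cA$ be the class of {\it admissible} membranes, those with zero defect, and let $\cA_\infty$ be the subclass of smooth ones. Adding the same constant to all $W^i$ does not affect minimization in $\cA$, so we assume $W^i\ge c(1+|S|^2)$. For $\eps\in[0,1]$ we set
$$\E_\eps(M)=\E(M)+\eps\int_\Sigma|S|^4\dd\Hs^2,\qquad \lambda=f_\sharp\big((1+|S|^2+\eps|S|^4)\Hs^2\big),$$
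where the quartic terms are omitted if $\eps=0$.

\subsection{Surgery and approximation}
Consider a cylinder $Z=\bar D_{2r}\times[-h,h]$ in some Euclidean coordinates. Set $\mathcal R=\bar D_{2r}\setminus D_r$ and call $Z'=\mathcal R\times[-h,h]$ the {\it collar}. We say that $Z$ is a {\it box} for $f$ if $f(\Sigma)$ misses the lids $\bar D_{2r}\times\{\pm h\}$ and $f^{-1}(Z')$ consists of $Q\ge0$ disjoint annuli that parametrize the graphs of functions $u_1,\dots,u_Q\in C^1(\mathcal R)$. Nothing is required in $Z\setminus Z'$.

\begin{lemma}[Surgery]\label{lem:surg}
Let $Z$ be a box for a noncrossing $f$. The graphs can be numbered so that $u_1\le\dots\le u_Q$ and the following holds. Let $v_1\le\dots\le v_Q$ be in $C^1(\bar D_{2r})\cap W^{2,2}$, with $|v_j|<h$ and $v_j=u_j$ near $\partial D_{2r}$. Then replacing $f^{-1}(Z)$ by the graphs of the $v_j$ gives a noncrossing immersion.
\end{lemma}

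\begin{proof}
Let $f_k\to f$ be embeddings as in (b), bounding sets $E_k$. Over a compact annulus in the interior of $\mathcal R$, and for large $k$, they consist of disjoint graphs $u_j^k\to u_j$. Along a subsequence the order of these graphs is constant, and this defines the numbering.

Choose the annulus so that $v_j=u_j$ on it and beyond it. Let $\zeta$ be a cutoff that passes from $1$ to $0$ across it, from the inside to the outside. The functions $(1-\zeta)u_j^k+\zeta(v_j+j/k)$ are strictly ordered and converge to $v_j$ in $C^1$. Together with the outer part of $f_k$, their graphs form an embedded surface. It bounds the set obtained by continuing $E_k$ into $Z$ layer by layer, so it has the required orientation.
\end{proof}

\begin{lemma}[Approximation]\label{lem:dens}
For every membrane $M$ there are smooth membranes $M_k$ in a fixed ball with $V^i_{M_k}\wto V^i_M$ and $\E(M_k)\to\E(M)$.
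\end{lemma}

\begin{proof}
The sheets through a point of $f(\Sigma)$ are tangent to each other. Hence the point is the center of a box in which $f$ consists of ordered graphs $u_j$ over all of $\bar D_{2r}$. This property survives small $C^1$ perturbations that are noncrossing. Cover $f(\Sigma)$ by finitely many of the cores $D_r\times(-h,h)$. In one box after the other, replace $u_j$ by
$$v_j=(1-\zeta)u_j+\zeta(\rho_\delta*u_j+j\delta)$$
and transport the phases vertically. Here $\rho_\delta$ is a mollifier, and $\zeta$ is a cutoff in $D_{2r}$ with $\zeta=1$ on $D_r$.

The $v_j$ are ordered, so Lemma \ref{lem:surg} applies. They are strictly ordered where $\zeta>0$, and they are smooth in $D_r$ and wherever $u_j$ was smooth. Thus each step removes the double points and the nonsmooth points in one core, and creates no new ones. As $\delta\to0$ we have $v_j\to u_j$ in $C^1\cap W^{2,2}$, so each step changes $f$ and $\E$ arbitrarily little.
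\end{proof}

\subsection{Restoring the constraints}

\begin{lemma}[Phase areas]\label{lem:phase}
Let $M$ have total area $m$ and $\E_\eps(M)\le L$. If $\delta=\sum_i|\Hs^2(\Sigma^i)-m^i|$ is small enough in terms of $L$, then the partition can be changed so that $\Hs^2(\Sigma^i)=m^i$ for all $i$, while $\E_\eps$ increases by at most $C(L)\sqrt\delta$.
\end{lemma}

\begin{proof}
Some phase $i$ has a surplus, and some phase $j$ a deficit, of at least $\eta=\delta/(2N)$. By \eqref{eq:mono} we can take $r=c\sqrt\eta$ so that $\mu(B_{2r}(x))\le\eta$ for all $x$. Let $\mu^i$ be the weight of $V^i_M$, and let $\lambda'$ be the sum of $\lambda$ and the images of the perimeter measures of all phases. By Fubini's theorem, for a small $c_1>0$,
$$\int_{\R^3}\big(\mu^i(B_r(x))-c_1\lambda'(B_{2r}(x))\big)\dd x\ge cr^3 .$$
By \eqref{eq:mono}, the integrand is positive only on a set of volume at most $Cr$. So it exceeds $cr^2$ at some $x$, and there
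$$\mu^i(B_r(x))\ge cr^2,\qquad\lambda'(B_{2r}(x))\le Cr^2.$$
By the coarea formula, $\Per(f^{-1}(B_s(x)))\le Cr$ for some $s\in(r,2r)$. Transfer $\Sigma^i\cap f^{-1}(B_s(x))$ to phase $j$. This costs at most $Cr$ and multiplies $\delta$ by at most $1-c$. Now iterate. The costs form a geometric series, the partitions converge in $L^1$, and the perimeter is lower semicontinuous.
\end{proof}

Let $V$ be a limit of varifolds $V_{M_k}$ in a ball $B_R$, with mass $m$ and volume $e$. By compactness in $BV$ there is a set $E$ with $|E|=e$ and $\int X\cdot\nu\dd V=\int_E\dv X$ for all $X\in C^1$. We call $V$ {\it spherical} if $E$ is a ball and $\mu_V$ is a constant multiple of the area measure on $\partial E$.

\begin{lemma}[Area and volume]\label{lem:restore}
Let $V$ be as above and not spherical, and let $L>0$. There are a weak neighborhood $\mathcal U$ of $V$ and $\delta_0,C>0$ with the following property. If $M$ is a membrane in $B_{R+1}$ with $V_M\in\mathcal U$, $\E_\eps(M)\le L$, and $\df(M)\le\delta_0$, then there is $M'\in\cA$ with
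$$\E_\eps(M')\le\E_\eps(M)+C\df(M)^{1/4}.$$
The constants do not depend on $\eps$, and $M'$ is smooth if $M$ is.
\end{lemma}

\begin{proof}
Consider the scale-invariant quantity $J=2\log(\text{volume})-3\log(\text{area})$. Let $\Phi_t$ be a smooth family of diffeomorphisms defined near $\bar B_{R+1}$, with $\Phi_0=\mathrm{id}$, and let $j(t)$ be the value of $J$ on the image of $V$. The area and the volume of this image are
$$\int|(\operatorname{cof}D\Phi_t)\nu|\dd V,\qquad\frac13\int\Phi_t\cdot(\operatorname{cof}D\Phi_t)\nu\dd V.$$
Hence $j$ depends continuously in $C^2$ on $V$. We claim that either some family has $j'(0)\neq0$, or there are two families with $j''(0)<0$ and $j''(0)>0$, respectively.

Suppose that $j'(0)=0$ for all families, that is,
\begin{equation}\label{eq:cmc}
\frac3m\int\dv^PX\dd V=\frac2e\int_E\dv X\qquad\text{for all }X.
\end{equation}
The maps $\Phi_t=\operatorname{diag}(\exp t,\exp(-t),1)$ preserve volume. The second derivative of the area at $t=0$ is $\int\big(2(\nu_1^2+\nu_2^2)-(\nu_1^2-\nu_2^2)^2\big)\dd V$. This is positive for a suitable labeling of the axes, so $j''(0)<0$.

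Next, put the origin at the barycenter of $\mu_V$. For small $a\in\R^3$ consider the M\"obius transformation $x\mapsto\rho_a(x)(x-|x|^2a)$, whose conformal factor is
$$\rho_a(x)=(1-2a\cdot x+|a|^2|x|^2)^{-1}.$$
The area and the volume of the image are $\int\rho_a^2\dd\mu_V$ and $\int_E\rho_a^3$. At $a=0$ the gradient of the first vanishes by the choice of origin, and then so does that of the second, by \eqref{eq:cmc}. Since $\Delta_a\rho_a^n=(4n^2-2n)|x|^2$ at $a=0$, we obtain
$$\Delta_aJ\big|_{a=0}=\frac{60}{e}\int_E|x|^2-\frac{36}{m}\int|x|^2\dd\mu_V=\frac{36}{m}\int|Px|^2\dd V.$$
The last step is \eqref{eq:cmc} with $X=|x|^2x$, for which $\dv X=5|x|^2$ and $\dv^PX=2|x|^2+2|Px|^2$. So $j''(0)>0$ in some direction, unless $Px=0$ holds $V$-a.e.

In the latter case $x\times D\chi_E=0$, so $\chi_E$ is radial. Taking $X=\psi(x)x$ in \eqref{eq:cmc} gives $\mu_V=-\frac{m}{3e}\,x\cdot D\chi_E$. Hence $\chi_E$ is radially nonincreasing, $E$ is a ball, and $V$ is spherical. This proves the claim.

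For $V_M$ near $V$, the corresponding bound $|j'|\ge c$, $j''\le-c$, or $j''\ge c$ holds on a fixed interval around $0$. Choosing the family and the sign of $t$, we can thus raise or lower $J$ by at least $ct^2/2$. So some $|t|\le C\df(M)^{1/2}$ gives $J$ its prescribed value, and a dilation by $1+O(\df(M)^{1/2})$ then gives area $m$ and volume $e$.

A diffeomorphism that is $t$-close to the identity in $C^2$ changes $S$ by $O(t)(1+|S|)$, and changes areas and lengths by a factor $1+O(t)$. Therefore $\E_\eps$ and the phase areas have changed by $O(\df(M)^{1/2})$. Lemma \ref{lem:phase} concludes the proof.
\end{proof}

\subsection{Uniform regularity}
We call $M\in\cA$ a {\it $\Lambda$-minimizer} of $\E_\eps$ if $\E_\eps(M)\le\Lambda$ and
\begin{equation}\label{eq:almost}
\E_\eps(M)\le\E_\eps(M')+\Lambda\eta^{1/4}
\end{equation}
for all membranes $M'$ of the following kind: $M'$ arises from Lemma \ref{lem:surg} in a box of diameter at most $1$, the phases are unchanged outside the box, and the removed and inserted pieces have total area $\eta\le1/\Lambda$. In the next three lemmas $M$ is a $\Lambda$-minimizer. The constants may depend on $\Lambda$, but not on $M$ or $\eps$.

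\begin{lemma}[Hole filling]\label{lem:hole}
For $\Theta>0$ there are $r_0,C_1,C>0$ with the following property. Let $Z$ be a box of diameter at most $1$ with $r\le r_0$, $\mu(Z)\le\Theta r^2$, $|Du_j|\le1$, and
$$\max_j\|u_j\|_\infty+C_1r\max_j\|Du_j\|_\infty<h.$$
Then $\lambda(Z)\le C\lambda(Z')+Cr^{1/2}$.
\end{lemma}

\begin{proof}
We have $Q\le\Theta$. Let $\ell_j$ be the affine function with the same mean and mean gradient as $u_j$ on $\mathcal R$, and set $\omega=\max_j\|u_j-\ell_j\|_{L^\infty(\mathcal R)}$. Then $\omega\le Cr\max_j\|Du_j\|_\infty$. By the Sobolev and Poincar\'e inequalities,
$$\omega^p\le Cr^{2p-2}\sum_j\int_{\mathcal R}|D^2u_j|^p\qquad(p=2,4).$$
The affine functions $\ell_j+2j\omega$ are ordered on $\mathcal R$, and hence on its convex hull $\bar D_{2r}$. Let $\zeta$ be a standard cutoff with $\zeta=0$ on $D_{5r/4}$ and $\zeta=1$ outside $D_{7r/4}$, and put
$$v_j=\zeta u_j+(1-\zeta)(\ell_j+2j\omega).$$
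These functions are ordered, have slope at most $C$, and satisfy $|v_j|<h$ if $C_1$ is large. Using Poincar\'e's inequality again,
$$\int_{D_{2r}}|D^2v_j|^p\le C\sum_l\int_{\mathcal R}|D^2u_l|^p\qquad(p=2,4).$$
Insert their graphs and assign them to phase $1$. The new interfaces lie on the $Q$ boundary curves, whose length is at most $Cr$. On graphs of bounded slope, $|S|$ is comparable to the norm of the Hessian. So \eqref{eq:almost} with $\eta\le Cr^2$ gives $c\lambda(Z)\le C\lambda(Z')+Cr+Cr^{1/2}$.
\end{proof}

Fix $\tau=10^{-3}$. For $p\in\Sigma$, let $r_*(p)$ be the largest radius such that $|\nu-\nu(p)|\le\tau$ on the open intrinsic ball of that radius around $p$. This function is finite, and it has a positive infimum because $f$ is $C^1$. For $R\le r_*(p)$, path lifting shows that $p$ has a neighborhood that is a graph of slope at most $2\tau$ over the tangent disc of radius $R/2$. We call it the {\it sheet} of $p$.

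\begin{lemma}[H\"older estimate]\label{lem:holder}
There are $\alpha,R_0,C>0$ with the following property. If $R\le R_0$ and $r_*\ge R$ on $f^{-1}(B_{2R}(f(p)))$, then
$$|\nu(p)-\nu(q)|^2\le C\Big(\frac{\dist(p,q)}{R}\Big)^{2\alpha}\big(\lambda(B_{2R}(f(p)))+R^{1/2}\big)\qquad\text{for }\dist(p,q)\le R/8.$$
\end{lemma}

\begin{proof}
By Morrey's Dirichlet growth theorem on the sheet of $p$, it suffices to show that
\begin{equation}\label{eq:decay}
\lambda(B_r(x))\le C(r/R)^{2\alpha}\big(\lambda(B_R(x))+R^{1/2}\big)\qquad(0<r\le R)
\end{equation}
whenever $x=f(p')$ and $r_*\ge R$ on $f^{-1}(B_R(x))$. Take $x=0$ and the tangent plane at $p'$ horizontal.

Let $q\in f^{-1}(B_{\tau R})$. The tangent plane at $q$ is inclined by at most $1/10$. Otherwise, following the direction of steepest ascent for a length $R/4$ both ways, the sheet of $q$ would pass from below to above the sheet of $p'$, and the two would meet transversally. Hence the sheet of $q$ contains a graph over $\bar D_{R/4}$ of slope at most $1/2$.

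By uniqueness of lifts, two such graphs are equal or disjoint as subsets of $\Sigma$. By \eqref{eq:mono} there are at most $C$ of them, say $u_j$. We can therefore choose $h\in(\tau R/4,\tau R/2)$ at distance at least $cR$ from all the numbers $|u_j(0)|$. For $r\le c'R$, the cylinder $Z_r=\bar D_{2r}\times[-h,h]$ lies in $B_{\tau R}$ and meets exactly the graphs with $|u_j(0)|<h$. It satisfies the hypotheses of Lemma \ref{lem:hole} with a fixed $\Theta$. Thus
$$\lambda(Z_r)\le C\big(\lambda(Z_r)-\lambda(Z_{r/2})\big)+Cr^{1/2},$$
that is, $\lambda(Z_{r/2})\le(1-1/C)\lambda(Z_r)+r^{1/2}$. Iteration gives \eqref{eq:decay}.
\end{proof}

\begin{lemma}[Small energy]\label{lem:small}
There is $\lambda_0>0$ such that $\lambda(B_R(x))+R^{1/2}\le\lambda_0$ implies $r_*\ge R/100$ on $f^{-1}(B_{R/2}(x))$.
\end{lemma}

\begin{proof}
On $f^{-1}(B_R(x))$ set $d=R-|f-x|$ and $T=\sup d/r_*<\infty$. It suffices to show $T\le50$. If this fails, choose $p$ with $d(p)/r_*(p)>T/2$ and put $\rho=r_*(p)$, so that $\rho<d(p)/25$. On $f^{-1}(B_{12\rho}(f(p)))$ we have $d\ge d(p)/2$, and hence $r_*\ge d(p)/(2T)>\rho/4$.

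Lemma \ref{lem:holder} therefore applies, with radius $\rho/4$, at every point within intrinsic distance $2\rho$ of $p$. Using it at most $64$ times along a path, we get $|\nu-\nu(p)|\le C\lambda_0^{1/2}$ on this intrinsic ball. For small $\lambda_0$ this means $r_*(p)\ge2\rho$, a contradiction.
\end{proof}

\begin{prop}[No concentration]\label{prop:reg}
Let $M_k$ be $\Lambda$-minimizers of $\E_{\eps_k}$ in a fixed ball. Then a subsequence satisfies the hypotheses of Theorem \ref{thm:langer}.
\end{prop}

\begin{proof}
We may assume $\lambda_k\wto\lambda_\infty$. If $\lambda_\infty$ has no atoms, there is $R>0$ with $\lambda_k(B_R(x))+R^{1/2}\le\lambda_0$ for all $x$ and all large $k$. Lemmas \ref{lem:small} and \ref{lem:holder} then give the assertion.

Suppose instead that $\lambda_\infty(\{0\})>0$. Choose $r_k\to0$ so slowly that $\lambda_k(r_k\,\cdot\,)\wto\lambda_\infty(\{0\})\delta_0$, and set $g_k=f_k/r_k$. Apply the same two lemmas on compact subsets of $\R^3\setminus\{0\}$. There, every point of $g_k$ has a sheet of fixed radius whose slope tends to zero uniformly.

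Let $g_k(p_k)\to x\ne0$, with affine tangent planes converging to $\Pi$. Continuing the sheets along paths, we see that all of $\Pi\setminus\{0\}$ is a limit of sheets. By \eqref{eq:mono}, only boundedly many such planes meeting $B_1$ can occur along the same subsequence. Hence, along a subsequence, the part of $g_k$ in $B_1\setminus\{0\}$ consists of sheets converging locally in $C^1$ to finitely many planes. These planes are parallel, because sheets cannot meet transversally. Take them horizontal.

For a small fixed $s>0$, only the plane through the origin, if present, meets $\bar D_{2s}\times[-s,s]$. So for large $k$, $f_k$ misses the lids of $Z_k=\bar D_{2sr_k}\times[-sr_k,sr_k]$. Its part in the collar is a covering of the annulus, with height $o(r_k)$ and slope $o(1)$. This covering is trivial, because the sheets of the approximating embeddings are ordered by height. Thus $Z_k$ is a box, and \eqref{eq:mono} and Lemma \ref{lem:hole} give
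$$\lambda_k(Z_k)\le C\lambda_k(Z_k')+Cr_k^{1/2}\to0.$$
This contradicts $\lambda_k(Z_k)\to\lambda_\infty(\{0\})$.
\end{proof}

\subsection{Multiply covered spheres}

\begin{lemma}[Spherical limits]\label{lem:sph}
{\rm(i)} Let $M_k$ be smooth membranes in a fixed ball with bounded energy and $\df(M_k)\to0$. If $V_{M_k}$ converges to a spherical $V$, then there is $M\in\cA$ with $\E(M)\le\liminf\E(M_k)$.

{\rm(ii)} If $M\in\cA$ and $V_M$ is spherical, then $M$ consists of copies of one round sphere and $\inf_{\cA_\infty}\E\le\E(M)$.
\end{lemma}

\begin{proof}
After a change of units, the sphere is $\Sph$, $e=4\pi/3$, and $m=4\pi Q$.

(i) We identify $\Sigma_k$ with its image and assume that $\E(M_k)$ converges. By Proposition \ref{prop:lsc}, $V$ is integral. Hence $Q$ is an integer and $\nu=\pm x$ holds $V$-a.e. The function $\psi=(|x|^2-1)^2+|Px|^2$ therefore satisfies $\int_{\Sigma_k}\psi\to0$, and its gradient on $\Sigma_k$ is bounded in $L^2$.

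Choose $t_k\to0$ with $\Hs^2(\{\psi>t_k\})^{1/2}=o(t_k)$. By the coarea formula and H\"older's inequality, there is a regular value $t\in(t_k,2t_k)$ such that $G_k=\{\psi<t\}$ satisfies
$$\Hs^1(\partial G_k)\to0,\qquad\Hs^2(\Sigma_k\setminus G_k)\to0.$$
The radial projection $\Pi\colon\bar G_k\to\Sph$ is a local diffeomorphism whose distortion tends to $1$. By the isoperimetric inequality, one component $U_k$ of $\Sph\setminus\Pi(\partial G_k)$ has area tending to $4\pi$, and $\Per(U_k)\to0$. Over $U_k$ the map $\Pi$ is a covering. It is trivial, since its fibers are ordered by $|x|$.

The number of preimages in $G_k$, as a function on $\Sph$, has total variation tending to $0$ and mean tending to $Q$. So it converges to $Q$ in $L^1$. For large $k$ there are thus exactly $Q$ sheets over $U_k$. Each has constant orientation, and together they cover $\Sigma_k$ up to area $o(1)$.

Project the phases of each sheet to $\Sph$, and assign $\Sph\setminus U_k$ to phase $1$. The total perimeter of phase $i$ is then at most $\Per(\Sigma_k^i)+o(1)$. Compactness in $BV$ gives a partition of $Q$ oriented copies of $\Sph$. The resulting $M$ satisfies $V^i_{M_k}\wto V^i_M$ and $\Per(\Sigma^i)\le\liminf\Per(\Sigma^i_k)$.

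Since the volume is $4\pi/3$, the copies with outer normal outnumber the others by one. So $M$ is a limit of concentric spheres with alternating orientations, and $M\in\cA$. Proposition \ref{prop:lsc} and the uniqueness of $S$ give lower semicontinuity of the bending terms.

(ii) The map $f$ is a covering of $\Sph$, so it consists of $Q$ copies, and $Q$ is odd as above. Since $36\pi e^2<m^3$, we have $Q\ge3$. Consider the equations
$$\textstyle\sum_jR_j^2=Q,\qquad\sum_j(-1)^{j-1}R_j^3=1.$$
Their gradients at $(1,\dots,1)$ are independent and orthogonal to the vector with entries $\frac{Q+1}2-j$. By the implicit function theorem, there are solutions $R_1>\dots>R_Q$ arbitrarily close to $1$. Dilate the copies, taken with alternating orientations, to these radii, and apply Lemma \ref{lem:phase}.
\end{proof}

\subsection{The existence theorem}

\begin{theorem}[Existence, noncrossing membranes]\label{thm:main}
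Let $\beta^i,\sigma^i,m^i,e>0$ and $H_0^i\in\R$, with $-2\beta^i<\gamma^i<0$ for $i=1,\dots,N$ and $36\pi e^2<(\sum_im^i)^3$. Then there is $M\in\cA$ with
$$\E(M)=\min_{\cA}\E=\inf_{\cA_\infty}\E .$$
Every minimizer is locally the graph of a $C^{1,\alpha}\cap W^{2,2}$ function, for some $\alpha>0$.
\end{theorem}

\begin{proof}
Set $I=\inf_{\cA_\infty}\E$.

{\it Step 1: every $M\in\cA$ has $\E(M)\ge I$.} If $V_M$ is spherical, this is Lemma \ref{lem:sph}(ii). Otherwise, approximate $M$ by Lemma \ref{lem:dens} and restore the constraints by Lemma \ref{lem:restore}.

{\it Step 2: lower semicontinuity.} Fix $\eps\ge0$. Let $M_k\in\cA$ have bounded $\E_\eps$ and satisfy the hypotheses of Theorem \ref{thm:langer}. After reparametrization, $f_k\to f$ in $C^1$, and $f$ has property (b) by a diagonal argument. The metrics converge uniformly. So, along a subsequence, the phases converge in $L^1$ and their perimeters are lower semicontinuous.

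Locally, the $f_k$ are graphs of functions that converge in $C^1$ and weakly in $W^{2,2}$. In these coordinates, the normals and area elements converge uniformly, the shape operators weakly in $L^2$, and the characteristic functions of the phases in $L^1$. The integrands are nonnegative and convex in $S$, so the curvature integrals are lower semicontinuous. The limit is thus some $M\in\cA$ with $\E_\eps(M)\le\liminf\E_\eps(M_k)$.

{\it Step 3: existence.} Let $\eps>0$. By Lemma \ref{lem:mono}, a minimizing sequence for $\E_\eps$ in $\cA$ can be moved into a ball $B_R$ that does not depend on $\eps$. The translations preserve (b), since they move portions separated by slabs. By Theorem \ref{thm:langer} and Step 2, $\E_\eps$ has a minimizer $M_\eps\in\cA$ in this ball. Comparison with smooth membranes gives $\limsup_{\eps\to0}\E_\eps(M_\eps)\le I$. Choose $\eps_k\to0$ such that $M_k=M_{\eps_k}$ satisfies $V_{M_k}\wto V$.

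If $V$ is spherical, Lemmas \ref{lem:dens} and \ref{lem:sph}(i) give $M\in\cA$ with $\E(M)\le I$.

If it is not, we claim that the $M_k$ are $\Lambda$-minimizers for large $k$, with a fixed $\Lambda$. It suffices to consider competitors $M'$ in \eqref{eq:almost} with $\E_{\eps_k}(M')\le\E_{\eps_k}(M_k)$. Such an $M'$ lies in $B_{R+1}$ and has $\df(M')\le C\eta$. Moreover, $V_{M'}\in\mathcal U$ if $\eta$ is small and $k$ is large. Lemma \ref{lem:restore} and the minimality of $M_k$ now give \eqref{eq:almost}. Proposition \ref{prop:reg} and Step 2, with $\eps=0$, again yield $M\in\cA$ with $\E(M)\le I$.

In both cases $\E(M)=I=\min_\cA\E$ by Step 1.

{\it Step 4: regularity.} Let $M$ be any minimizer. If $V_M$ is spherical, $M$ consists of round spheres. Otherwise, $M$ is a $\Lambda$-minimizer of $\E$ as in Step 3. Since $\inf r_*>0$, Lemma \ref{lem:holder} applies at every point.
\end{proof}

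\section{Optimality}\label{sec:opt}

We now drop \eqref{eq:range} and return to the original normalization \eqref{eq:W}.

\begin{prop}[Self-contact]\label{prop:contact}
Let $N=2$, $\beta^i=1$, $\gamma^i=-1$, $H_0^1=1$, $H_0^2=-1$, $m^1=8\pi$, $m^2=4\pi$, and $e=4\pi/3$. In every minimizer of $\E$ in $\cA$, the images of the two phases share a whole sphere. In particular, the infimum over $\cA_\infty$ is not attained in $\cA_\infty$.
\end{prop}

\begin{proof}
We have $W^{1,2}=\frac14(H\mp2)^2+\frac12|S-\frac12HP|^2-\frac12$. So $\E\ge-6\pi$, with equality for three copies of $\Sph$. Any minimizer therefore has no interfaces, and $S=P$ in phase $1$ and $S=-P$ in phase $2$. Hence it consists of two unit spheres in phase $1$ with outer normal and one in phase $2$ with inner normal. In the approximating embeddings, the last sphere bounds a cavity and so lies inside one of the other two. In the limit they coincide.
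\end{proof}

The next observation extends \cite{Woj}, where the case $\gamma>0$ is treated for one phase.

\begin{prop}[Unbounded energy]\label{prop:unb}
Suppose that for some $i$ we have $\gamma^i>0$, or $\gamma^i<-2\beta^i$, or $\gamma^i=-2\beta^i$ and $H_0^i\ne0$. Then $\inf_{\cA_\infty}\E=-\infty$.
\end{prop}

\begin{proof}
Ellipsoids cut by parallel planes realize all data near $(m^1,\dots,m^N,e)$ with bounded energy. It thus suffices to add components in phase $i$ with small area and volume and very negative energy.

For each $g$ there is an embedded surface of genus $g$ with $\int H^2<32\pi$ \cite{Kus}. By Gauss--Bonnet, a sufficiently small copy has energy at most $16\pi\beta^i+4\pi\gamma^i(1-g)+1$. This settles the case $\gamma^i>0$.

In the other cases add $n$ spheres of radius $r$, with $nr^2$ small and fixed. Place them outside the ellipsoid if $H_0^i\ge0$, and as cavities inside it otherwise. Their energy is
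$$4\pi n\big(2\beta^i+\gamma^i-2\beta^i|H_0^i|r+\tfrac12\beta^i(H_0^i)^2r^2\big),$$
which tends to $-\infty$ as $r\to0$.
\end{proof}

For $\gamma=0$ the energy is nonnegative, but necks are known to destroy lower semicontinuity \cite{GB,Sch}. We combine this effect with the confinement argument of \cite{MR} to rule out minimizers.

\begin{prop}[The endpoint $\gamma=0$]\label{prop:zero}
Let $N=1$, $\gamma=0$, $H_0=3$, $m=12\pi$, $e=4\pi/3$, and $\Omega=\bar B_1$. In the class of Theorem \ref{thm:var}, the infimum of $\frac2\beta\F=\int(H-3)^2\dd V$ equals $12\pi$ and is not attained.
\end{prop}

\begin{proof}
{\it Lower bound.} By \eqref{eq:fv} with $X=x$ we have $\int(H-3)\,x\cdot\nu\dd V=2m-9e=12\pi$. Therefore
$$\int(H-3)^2\dd V=12\pi+\int(H-3-x\cdot\nu)^2\dd V+\int\big(1-(x\cdot\nu)^2\big)\dd V\ge12\pi.$$
Equality forces $\nu=\pm x$ a.e., with $H=4$ where $\nu=x$. Test \eqref{eq:ibp} with $\chi(x\cdot\nu)x_j$, where $\chi=1$ near $1$ and $\chi=0$ near $-1$. This gives $\int_{\{\nu=x\}}(2-H)\dd V=0$. So $\{\nu=x\}$ is a null set, which contradicts $e>0$.

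{\it Upper bound.} We construct smooth immersions close to three copies of $\Sph$, with $H\approx4$ on two copies with outer normal and $H\approx2$ on one with inner normal.

Let $\Psi$ be a M\"obius transformation that maps the extended plane $\{x_3=0\}$ onto $\Sph$, and its upward normal to the outer normal. Let $\rho$ be its conformal factor. Under $\Psi$ the mean curvature becomes $\rho^{-1}(H+2\partial_\nu\log\rho)$, which is $\pm2$ for the plane itself. Let $h$ be the restriction of $2\rho$ to the plane. We need two upward sheets with $H\approx h$ and one downward sheet with $H\approx2h$.

Let $G$ be the $\mathbb Z^2$-periodic solution of $\Delta G=2\pi(\sum_{n\in\mathbb Z^2}\delta_n-1)$ with $G(y)=\log|y|+O(|y|^2)$ near $0$. By symmetry, $z=(\frac12,\frac12)$ is a critical point of $G$. Fix a large square $U$ and a small $\eta>0$. For $d\to0$ set
\begin{gather*}
a=\frac{d^2h}{2\pi},\qquad 3b=2\log\frac{2d}{a}-G(z),\\
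u_1=a\big(G(y/d)+b\big),\qquad u_2=a\big(G(y/d-z)+b\big),\qquad u_3=-u_1-u_2.
\end{gather*}
Consider the points of $U$ at distance at least $\eta d$ from the poles. There the slopes tend to $0$, the Hessians are bounded in terms of $\eta$, and $\Delta u_{1,2}=-h+o(1)$. So the graphs of $u_1,u_2$, oriented upwards, and that of $u_3$, oriented downwards, have the desired mean curvatures up to $o(1)$.

Let $p$ be a pole of $u_1$, and let $\eta d\le r=|y-p|\le2\eta d$. The choice of $b$ gives
$$u_1=-\tfrac12u_2(p)+a(p)\operatorname{arcosh}\frac r{a(p)}+w_1,\qquad u_3=-\tfrac12u_2(p)-a(p)\operatorname{arcosh}\frac r{a(p)}+w_3 .$$
For small $d$ we have $|D^nw_{1,3}|\le C(\eta d)^{2-n}$ for $n=0,1,2$, with $C$ independent of $\eta$. Cut off $w_1$ and $w_3$ in this annulus and join the two sheets by the catenoid. In the same way join $u_2$ and $u_3$ at the poles of $u_2$. The modified pieces have $|H|\le C$ and total area at most $C\eta^2$.

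To close the surface, move the sides of $U$ by at most $d$ onto lines at distance $d/4$ from the poles. Cut off the terms $aG$ in an outer strip of width $d/8$; there the Hessians are $O(1)$ and the area is $O(d)$. Cut off the terms $ab$ by a fixed function equal to $1$ near $\bar U$; this contributes $o(1)$ to the Hessians.

Applying $\Psi$, we obtain closed oriented immersions that coincide with three copies of $\Sph$ in a fixed cap. As $d\to0$, they converge to the triple sphere as varifolds and in Hausdorff distance, and
$$\limsup_{d\to0}\int(H-3)^2\dd\Hs^2\le12\pi+C(U)\eta^2+C\Hs^2(\Sph\setminus\Psi(U)).$$

It remains to meet the constraints. Shrink by a factor $1-\delta$, where $\delta\to0$ so slowly that the errors in area, volume, and distance are $o(\delta)$. The surface now lies in $B_1$, and its area and volume are too small by amounts of order $\delta$. In one half of the cap, push the sheet with inner normal towards the center by a fixed bump times $O(\delta)$. This restores the volume and lowers the area by $O(\delta)$.

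In the other half, push that sheet and one of the others towards the center by the same bump $\kappa s\phi(\cdot/s)$, where $0\le\phi\in C_c^\infty(D_1)$ and $\phi\not\equiv0$. The volume is unchanged. As $s\to0$, the area grows by $(c(\kappa)+o(1))s^2$ with $c(\kappa)>0$, and the energy changes by $O(\kappa^2)+o(1)$. So some $s=O(\sqrt\delta)$ restores the area.

Finally let $d\to0$, then $\kappa,\eta\to0$, and then let $U$ exhaust the plane.
\end{proof}

In particular, for one phase with given $\beta>0$ and $\gamma$, the conclusion of Theorem \ref{thm:var} holds for all $H_0$, $m$, $e$, and $\Omega$ if and only if $-2\beta<\gamma<0$.

\end{document}
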